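\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Packing six lines in four dimensions by pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a one-paragraph proof of the theorem of Fickus, Jasper and Mixon that the least possible coherence of a $6$-packing in $\mathbb{R}\mathbf{P}^3$ is $1/3$.
The original proof is computer assisted, and later proofs go through a moment inequality or a circumscribed affine regular hexagon.
The proof here uses the triangle inequality, the linear dependence of five vectors in $\mathbb{R}^4$, and the fact that among five signs, three agree.
\end{abstract}

\section{Introduction}

How should $n$ lines through the origin of $\mathbb{R}^d$ be placed so that the smallest angle between them is as large as possible?
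Fejes T\'{o}th~\cite{FejesToth:65} settled the first few cases in $\mathbb{R}^3$, and Conway, Hardin and Sloane~\cite{ConwayHS:96} computed candidate solutions in many others.
Such arrangements have since found use in communication~\cite{StrohmerH:03} and sparse recovery~\cite{DonohoE:03}.

Proving that a candidate is optimal is usually much harder than finding it.
For six lines in $\mathbb{R}^4$, the first proof was obtained by Fickus, Jasper and Mixon~\cite[Theorem~7]{FickusJM:18} with the help of quantifier elimination.
In this note, we obtain their theorem by adding three instances of the triangle inequality.

\subsection{Preliminaries}

We use the terminology of~\cite{FickusJM:18}.
An \textbf{$n$-packing} in $\mathbb{R}\mathbf{P}^{d-1}$ is a real $d\times n$ matrix $\Phi$ whose columns $\varphi_1,\ldots,\varphi_n$ are unit vectors.
Its \textbf{coherence} is
\[
\mu(\Phi):=\max_{i\neq j}|\langle\varphi_i,\varphi_j\rangle|,
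\]
and it is \textbf{optimal} if no $n$-packing in the same space has smaller coherence.
A \textbf{dependency} of $\Phi$ is a vector $w\in\mathbb{R}^n$ with $\Phi w=0$.
We write $\|w\|_1=\sum_j|w_j|$ and $\|w\|_\infty=\max_j|w_j|$.

\subsection{The state of play}

For $(d,n)=(4,6)$, the Welch bound~\cite{Welch:74} only gives $\mu\geq1/\sqrt{10}$.
The proof of the sharp bound $\mu\geq1/3$ in~\cite{FickusJM:18} reduces to two types of contact graph by a perturbation argument.
It treats one type by enumerating Seidel matrices, and the other by $14$ runs of cylindrical algebraic decomposition.
Mixon and Parshall~\cite{MixonP:19} extended this approach to $(5,7)$ and $(6,8)$.

Bukh and Cox~\cite{BukhC:20} removed the computer.
They proved a general lower bound, which for $n=d+2$ reads $\mu\geq3/(2d+1)$.
Their proof passes to the space of dependencies and then estimates the first moment of an isotropic measure.
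Magsino, Mixon and Parshall~\cite{MagsinoMP:19} rederived this estimate by linear programming with positive definite polynomials.

The closest earlier work is a second proof that Bukh and Cox give for $n=d+2$, in which an affine regular hexagon is circumscribed about a planar set.
In our notation, such a hexagon amounts to a pair of dependencies satisfying
\begin{equation}
\label{eq.hexagon}
\|x\|_\infty=\|y\|_\infty=\|x-y\|_\infty=1.
\end{equation}
Its existence is a classical fact of plane convexity, usually proved by continuity (cf.~\cite{Golab:32}).
Two ideas below are inherited from this line of work: bounding coherence by way of dependencies, and summing over a triple $x$, $y$, $x-y$.
What we add is the observation that for six vectors, there is no need to solve~\eqref{eq.hexagon}.
One may take $x$ to be \emph{any} normalized dependency, take $y$ to be \emph{any} normalized dependency that vanishes at a largest entry of $x$, and choose the sign of $y$ by majority vote.
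The unknown quantity $\|x-y\|_\infty$ then cancels from the estimate.
This eliminates the hexagon, and with it every appeal to convexity or continuity.

There is also a related literature on polytopes.
Gr\"{u}nbaum~\cite{Grunbaum:67} showed that no centrally symmetric $4$-polytope with $12$ vertices is $2$-neighborly, and McMullen and Shephard~\cite{McMullenS:68} extended this to $d$-polytopes with $2(d+2)$ vertices using planar diagrams.
The bound $\mu\geq1/3$ could be deduced by applying Gr\"{u}nbaum's theorem to the convex hull of the $\pm\varphi_i$, but that would only relocate the difficulty.
The proofs below invoke none of the results just surveyed.

\subsection{Roadmap}

Section~\ref{sec.six} contains the complete proof of the main theorem.
Section~\ref{sec.general} is a supplement, which shows that the hexagon can also be avoided for every $d$ at the cost of sorting a list.

\section{Optimal $6$-packings}
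\label{sec.six}

The packings in question are those with Gram matrix
\begin{equation}
\label{eq.gram}
\Phi^\top\Phi=\frac{1}{3}
\left[\begin{array}{rrrrrr}
3&1&1&-1&-1&\phantom{-}1\\
1&3&-1&-1&1&1\\
1&-1&3&-1&1&1\\
-1&-1&-1&3&-1&1\\
-1&1&1&-1&3&1\\
1&1&1&1&1&3
\end{array}\right].
\end{equation}
They have coherence $1/3$, and one example is
\[
\Phi=\frac{1}{\sqrt{3}}
\left[\begin{array}{rrrrrr}
1&1&1&-1&1&1\\
\sqrt{2}&0&0&0&-\sqrt{2}&0\\
0&\sqrt{2}&-\sqrt{2}&0&0&0\\
0&0&0&\sqrt{2}&0&\sqrt{2}
\end{array}\right].
\]

For the matching lower bound, we begin with the Gershgorin-type estimate that is familiar from sparse recovery~\cite{DonohoE:03,GribonvalN:03} and is also the first step in~\cite{BukhC:20}.

\begin{lemma}
\label{lem.dependency}
If $w$ is a dependency of a packing with coherence $\mu$, then $(1+\mu)\|w\|_\infty\leq\mu\|w\|_1$.
\end{lemma}

\begin{proof}
Pick $i$ with $|w_i|=\|w\|_\infty$.
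Since $\langle\varphi_i,\Phi w\rangle=0$ and $\langle\varphi_i,\varphi_i\rangle=1$, we have
\[
\|w\|_\infty
=\Big|\sum_{j\neq i}\langle\varphi_i,\varphi_j\rangle w_j\Big|
\leq\mu\big(\|w\|_1-\|w\|_\infty\big).
\qedhere
\]
\end{proof}

Next, among three points on a line, the largest of the three distances is the sum of the other two.
For the points $0,a,b\in\mathbb{R}$, this says
\begin{equation}
\label{eq.three points}
|a|+|b|+|a-b|=2\max\{|a|,|b|,|a-b|\}.
\end{equation}
We can now prove the main result:

\begin{theorem}
\label{thm.main}
Every $6$-packing in $\mathbb{R}\mathbf{P}^3$ has coherence $\mu\geq1/3$.
In particular, any such packing with Gram matrix~\eqref{eq.gram} is optimal.
\end{theorem}

\begin{proof}
Take any dependency $x$ with $\|x\|_\infty=1$, and relabel so that $|x_1|=1$.
The five vectors $\varphi_2,\ldots,\varphi_6\in\mathbb{R}^4$ are linearly dependent, so there is also a dependency $y$ with $y_1=0$ and $\|y\|_\infty=1$.
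After replacing $y$ by $-y$ if necessary, at least three of the five products $x_2y_2,\ldots,x_6y_6$ are nonnegative.
Counting $j=1$, we thus have four indices $j$ with $x_jy_j\geq0$.
Put $z=x-y$ and $M=\|z\|_\infty$.
Then $M\geq|z_1|=1$, and $|z_j|\leq1$ at each of these four indices.
By~\eqref{eq.three points}, the sum $|x_j|+|y_j|+|z_j|$ is therefore at most $2$ at these four indices, and at most $2M$ at the other two.
Applying Lemma~\ref{lem.dependency} to $x$, $y$ and $z$ and adding gives
\[
(1+\mu)(2+M)
\leq\mu\big(\|x\|_1+\|y\|_1+\|z\|_1\big)
\leq\mu(4\cdot2+2\cdot2M)
=4\mu(2+M).
\]
Hence $1+\mu\leq4\mu$, that is, $\mu\geq1/3$.
\end{proof}

\section{Larger packings}
\label{sec.general}

The majority vote above works because the two exceptional indices make up only a third of the six.
For general $n=d+2$, one can instead divide the indices into thirds by sorting, in the spirit of the planar diagrams of~\cite{McMullenS:68}.
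This recovers the bound that Bukh and Cox obtain from their hexagon.

\begin{theorem}[Bukh--Cox~\cite{BukhC:20}]
Every $(d+2)$-packing in $\mathbb{R}\mathbf{P}^{d-1}$ has coherence $\mu\geq3/(2d+1)$.
\end{theorem}

\begin{proof}
Put $n=d+2$, and take linearly independent dependencies $x$ and $y$.
Replacing $x$ by $x+cy$ for some $c$ outside a finite set, we may assume that $x_j\neq0$ whenever $y_j\neq0$.
Then there are real numbers $r_j$ with $y_j=r_jx_j$ for every $j$.
Let $j_1,\ldots,j_{3n}$ list each index three times, in nondecreasing order of $r_j$.
Put $s=r_{j_n}$ and $t=r_{j_{2n}}$, and consider the dependencies
\[
u=y-sx,
\qquad
v=y-tx,
\qquad
w=u-v.
\]
For each $j$, we have
\[
|u_j|=|r_j-s|\,|x_j|,
\qquad
|v_j|=|r_j-t|\,|x_j|,
\qquad
|w_j|=(t-s)|x_j|.
\]
The largest of these is $|v_j|$ on the first third of the list, where $r_j\leq s$.
It is $|w_j|$ on the middle third, where $s\leq r_j\leq t$, and it is $|u_j|$ on the last third, where $r_j\geq t$.
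Put $S=\|u\|_\infty+\|v\|_\infty+\|w\|_\infty$, which is positive since $u\neq0$.
Applying Lemma~\ref{lem.dependency} and then summing~\eqref{eq.three points} over the list gives
\[
3(1+\mu)S
\leq3\mu\big(\|u\|_1+\|v\|_1+\|w\|_1\big)
\leq2n\mu S.
\]
Hence $\mu\geq3/(2n-3)=3/(2d+1)$.
\end{proof}

\end{document}
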